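# A SHORT PROOF OF THE REGULARITY DICHOTOMY FOR THE EXIT DENSITY OF SUPER-BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

For super-Brownian motion with $(1+\beta)$-stable branching in a bounded $C^2$ domain, Le Gall and Mytnik showed that the density of the exit measure is continuous when $d=2$ and locally unbounded when $3\le d<1+2/\beta$. We give short proofs of both statements. Continuity follows from the mean value property of the Poisson kernel, with no estimate on increments. Unboundedness follows from the observation that a bounded density would impose a Carleson-type bound on the process at all times, which its jumps violate. The second argument also shows, in every dimension, that the exit measure satisfies no Frostman bound of exponent $2/(1+\beta)$.

**1. Introduction and statement of results.** The purpose of this note is to give a simpler proof of the main result of Le Gall and Mytnik [13], Theorem 1.2, in its full generality.

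Fix $d\ge2$, a bounded $C^2$ domain $D\subset\mathbb R^d$ and $\beta\in(0,1)$, and put
$$\alpha=1+\beta,\qquad \gamma=2/\alpha .$$
Both numbers lie in $(1,2)$. Let $X=(X_t,t\ge0)$ be the superprocess with branching mechanism $u^\alpha$ over Brownian motion killed on leaving $D$. Under $\mathbb P=\mathbb P_\mu$ it starts from a finite measure $\mu$ on $D$. Its exit measure $X^D$ is a finite random measure on $\partial D$.

By results of Sheu [18] and Abraham and Delmas [1], $X^D$ has a density with respect to the surface measure $\sigma$ exactly when $d<1+2/\beta$. For $\mu$ with compact support in $D$, the version of this density considered in [13] is
$$\overline X^D(y)=\int_D P_D(x,y)\,\mu(dx)+\int_0^\infty\!\!\int_D P_D(x,y)\,M(ds,dx),\qquad y\in\partial D. \tag{1.1}$$
Here $P_D$ is the Poisson kernel and $M$ is the martingale measure of $X$. We check in Section 3 that (1.1) makes sense and that a measurable modification of it is a density of $X^D$. Write $\|\cdot\|_U$ for the essential supremum on $U$ with respect to $\sigma$.

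THEOREM 1.1 (Le Gall and Mytnik). *Assume that $\mu$ has compact support in $D$.*

(a) *When $d=2$, the process $(\overline X^D(y),y\in\partial D)$ admits a continuous modification.*

(b) *When $3\le d<1+2/\beta$, it is almost surely true that $\|\overline X^D\|_U=\infty$ for every relatively open $U\subset\partial D$ with $X^D(U)>0$.*

Since $\gamma<2\le d-1$ for $d\ge3$, part (b) will be a consequence of the next statement, which does not require the existence of a density.

THEOREM 1.2. *Let $d\ge2$, let $\mu$ be any finite measure on $D$, and let $F\subset\partial D$ be compact and nonempty. Then*
$$\sup_{y\in F,\ \varepsilon>0}\varepsilon^{-\gamma}X^D(B(y,\varepsilon))=\infty\qquad\text{a.s. on }\{X^D(F)>0\}.$$

The analogue of (a) for $\beta=1$ is due to Le Gall [12]. The corresponding dichotomy for $X_t$ at a fixed time was found by Mytnik and Perkins [15] and extended in [8]; see the survey [16]. We know of no proof of Theorem 1.1 other than the one in [13], so we compare with that one.

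In [13], part (a) comes from Kolmogorov's criterion. The moment bounds are obtained by estimating increments of the Poisson kernel of the disc and transferring them by a Riemann map that is $C^1$ up to the boundary. Multiply connected domains need a further localization. We use instead the mean value property, which turns the stochastic integral in (1.1) into an ordinary integral $\int_DW(z)P_D(z,y)\,dz$ with $W$ independent of $y$. This integral is continuous by uniform integrability, whatever the topology of $D$. The device is an elliptic counterpart of the factorization method of Da Prato, Kwapień and Zabczyk [3].

For part (b), we keep from [13] and [15] the idea that large jumps cause the unboundedness. For infinitely divisible processes, the link between bounded paths and bounded jumps appears in Rosiński [17]. The proof in [13] produces a large jump by a Poisson time change, restarts the process at that jump, and controls its descendants through singular integral estimates for the log-Laplace equation. We argue in the opposite direction, and apply the Markov property only at deterministic times. A bound on $X^D$ forces a bound on all the measures $X_t$, much as a positive measure with bounded balayage is a Carleson measure (see [9] for these notions). One application of the compensation formula then shows that no mass reaches $F$. The log-Laplace estimate that is needed takes a few lines.

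No result of [13] is used. The facts taken from the literature are the kernel bounds (2.1), the Laplace functional (2.3), and the martingale problem (2.7)–(2.8). The auxiliary statements of Sections 2 and 3 are variants of known ones, and we prove them in full.

We write $\langle\nu,f\rangle=\int f\,d\nu$ and $\rho(x)=\operatorname{dist}(x,\partial D)$. Balls $B(x,r)$ are open. The letters $c,C$ stand for positive constants that may depend on $D$, $\beta$, $\mu$ and the exponents chosen, and may change between occurrences.

Section 2 sets out the background and an approximation of $X^D$. Section 3 justifies (1.1). Part (a) of Theorem 1.1 is proved in Section 4. Theorem 1.2 and part (b) are proved in Section 5.

## 2. Preliminaries.

2.1. *Kernel bounds.* Under $\Pi_x$, let $\xi$ be a Brownian motion started at $x$, and let $\zeta$ be its exit time from $D$. The Green function and the Poisson kernel are the kernels of the operators
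$$G_Dg(x)=\Pi_x\Big[\int_0^\zeta g(\xi_t)\,dt\Big],\qquad P_D\phi(x)=\Pi_x[\phi(\xi_\zeta)].$$
The function $G_D1$ is bounded. The kernel $P_D(x,y)$ is jointly continuous on $D\times\partial D$ and harmonic in $x$. For $x,z\in D$ and $y\in\partial D$,
$$G_D(x,z)\le C\rho(z)|x-z|^{1-d},\qquad P_D(x,y)\le C\rho(x)|x-y|^{-d}; \tag{2.1}$$
see [19], Theorem 2.3, and [2], Theorem 6.23 and Proposition 5.13.

Define a finite measure $m$ on $D$ by $\langle m,g\rangle=\langle\mu,G_Dg\rangle$, and let $\|\cdot\|_\alpha$ be the norm of $L^\alpha(m)$. If $\mu$ has compact support in $D$, then (2.1) gives a $\rho_0>0$ such that
$$m(dz)\le C\rho(z)\,dz\qquad\text{on }\{\rho<\rho_0\}. \tag{2.2}$$

2.2. *Occupation times and the exit measure.* The process $X$ is Markov and càdlàg. Let $(\mathcal F_t)$ be the usual augmentation of its filtration, and set
$$L(g)=\int_0^\infty\langle X_t,g\rangle\,dt.$$
The first moment formula $\mathbb E\langle X_t,g\rangle=\int\Pi_x[g(\xi_t);t<\zeta]\,\mu(dx)$ shows that $\mathbb E L(g)=\langle m,g\rangle$ and that $\mathbb E\langle X_t,1\rangle\to0$ as $t\to\infty$.

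Let $g\ge0$ and $\phi\ge0$ be bounded Borel functions on $D$ and $\partial D$, respectively, and let $h=G_Dg+P_D\phi$. By [5], Theorem I.1.8, for every finite initial measure $\nu$,
$$\mathbb E_\nu\big[e^{-L(g)-\langle X^D,\phi\rangle}\big]=e^{-\langle\nu,Vh\rangle}, \tag{2.3}$$
where $w=Vh$ is a nonnegative solution of
$$w+G_D(w^\alpha)=h. \tag{2.4}$$

LEMMA 2.1. *Let $w,w'\ge0$ solve* (2.4) *with right-hand sides $h,h'\le K$. Then*
$$|w-w'|\le|h-h'|+\alpha K^\beta G_D|h-h'|.$$
*In particular, $Vh$ is uniquely determined, and $V$ preserves bounded pointwise convergence.*

PROOF. Put $u=w-w'$. As $0\le w,w'\le K$, we have $w^\alpha-(w')^\alpha=\chi u$ with $0\le\chi\le\alpha K^\beta$. Thus $u+G_D(\chi u)=h-h'$. The operator
$$G^\chi f(x)=\Pi_x\Big[\int_0^\zeta e^{-\int_0^t\chi(\xi_s)ds}f(\xi_t)\,dt\Big]$$
satisfies the resolvent identity $G_Df=G^\chi(f+\chi G_Df)$ for bounded $f$. The choice $f=\chi u$ gives $G_D(\chi u)=G^\chi(\chi(h-h'))$. Since $G^\chi\le G_D$, the bound follows. $\square$

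We next approximate $X^D$ by occupation times, comparing joint Laplace transforms as in [13], Proposition 2.1. Our approximating functions are the classical ones from the theory of additive functionals; see [6] for that theory in the setting of superprocesses. Their potentials are explicit, so no kernel estimate is needed.

PROPOSITION 2.2. *Let $\phi\ge0$ be a bounded Borel function on $\partial D$, and for $k\ge1$ set*
$$g_k(x)=k\,\Pi_x[\phi(\xi_\zeta);\,\zeta\le1/k].$$
*Then $G_Dg_k\uparrow P_D\phi$, and*
$$L(g_k)\to\langle X^D,\phi\rangle\qquad\text{in probability.} \tag{2.5}$$
*Moreover, for each $t\ge0$,*
$$\mathbb E\big[e^{-\langle X^D,\phi\rangle}\,\big|\,\mathcal F_t\big]\le e^{-\langle X_t,V(P_D\phi)\rangle}\qquad\text{a.s.} \tag{2.6}$$

PROOF. Put $h_k=G_Dg_k$ and $h=P_D\phi$. By the Markov property of $\xi$,
$$h_k(x)=\Pi_x\Big[\phi(\xi_\zeta)\int_0^\zeta k\mathbf 1_{\{\zeta-t\le1/k\}}\,dt\Big]=\Pi_x[(k\zeta\wedge1)\,\phi(\xi_\zeta)]\uparrow h(x).$$
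By (2.3) and Lemma 2.1,
$$\mathbb E\Big[\big(e^{-L(g_k)}-e^{-\langle X^D,\phi\rangle}\big)^2\Big]=e^{-\langle\mu,V(2h_k)\rangle}-2e^{-\langle\mu,V(h_k+h)\rangle}+e^{-\langle\mu,V(2h)\rangle}\longrightarrow0,$$
which proves (2.5). Discarding the part of $L(g_k)$ accumulated before time $t$, and using the Markov property of $X$, we get $\mathbb E[e^{-L(g_k)}\mid\mathcal F_t]\le e^{-\langle X_t,Vh_k\rangle}$. Now let $k\to\infty$ to obtain (2.6). $\square$

2.3. *Jumps and the martingale problem.* We use the following standard description of $X$; see [7], Théorème 7, [4], Section 6.1, or [14], Chapter 7.

Each jump has the form $X_s-X_{s-}=r_s\delta_{x_s}$, with $r_s>0$ and $x_s\in D$. For every predictable $\Phi\ge0$,
$$\mathbb E\Big[\sum_s\Phi(s,x_s,r_s)\Big]=c_\beta\,\mathbb E\Big[\int_0^\infty ds\int_DX_s(dx)\int_0^\infty\Phi(s,x,r)\,\frac{dr}{r^{1+\alpha}}\Big], \tag{2.7}$$
where the sum runs over jump times and $c_\beta=\alpha\beta/\Gamma(1-\beta)$.

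The stochastic integral $M_t(f)=\int_0^t\int_Df(x)M(ds,dx)$ is the compensated sum of the jumps $r_sf(x_s)$. In other words, it is the purely discontinuous martingale started at $0$ that has these jumps ([11], Section II.1d).

If $g$ is continuous with compact support in $D$, then $G_Dg$ belongs to the domain of the generator of killed Brownian motion, which maps it to $-g$. The martingale problem for this test function reads
$$\langle X_t,G_Dg\rangle=\langle\mu,G_Dg\rangle-\int_0^t\langle X_s,g\rangle\,ds+M_t(G_Dg). \tag{2.8}$$

**3. The density as a stochastic integral.** We abbreviate $M_\infty(f)$ to $M(f)$. The next lemma rests on the usual weak-type bound for stable integrals (cf. Giné and Marcus [10]).

LEMMA 3.1. *For $1\le q<\alpha$, the map $f\mapsto M(f)$ is a bounded linear operator from $L^\alpha(m)$ to $L^q(\mathbb P)$.*

PROOF. Let $f\in L^\alpha(m)$ and $\lambda>0$, and put $J_s=r_s|f(x_s)|$. By (2.7),
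$$\mathbb E\sum_sJ_s^2\mathbf 1_{\{J_s\le\lambda\}}=C\lambda^{2-\alpha}\|f\|_\alpha^\alpha,\qquad\mathbb E\sum_sJ_s\mathbf 1_{\{J_s>\lambda\}}=C\lambda^{1-\alpha}\|f\|_\alpha^\alpha.$$
So the compensated sum $M'$ of the jumps with $J_s\le\lambda$ is bounded in $L^2$, and the compensated sum $M''$ of the others has integrable variation. Hence $M(f)=M'_\infty+M''_\infty$ is well defined, and
$$\mathbb P(|M(f)|>2\lambda)\le\lambda^{-2}\,\mathbb E[(M'_\infty)^2]+\lambda^{-1}\,\mathbb E|M''_\infty|\le C\lambda^{-\alpha}\|f\|_\alpha^\alpha.$$
Integrating this tail bound over $\lambda>\|f\|_\alpha$ gives $\mathbb E|M(f)|^q\le C\|f\|_\alpha^q$. $\square$

The lemma contains the Fubini theorem that we need. Let $f_z(x)$ be Borel in $(z,x)$, with $f_z\in L^\alpha(m)$ for every $z$. Then $z\mapsto M(f_z)$ is a Borel map into $L^1(\mathbb P)$ with separable range. It therefore has a jointly measurable modification: approximate it uniformly within $2^{-k}$ by countably valued maps, and take the almost sure limit. We always use such a modification. Since bounded operators commute with Bochner integrals, for every $\sigma$-finite measure $\nu$,
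$$M\Big(\int f_z\,\nu(dz)\Big)=\int M(f_z)\,\nu(dz)\quad\text{a.s.,}\qquad\text{provided }\int\|f_z\|_\alpha\,\nu(dz)<\infty. \tag{3.1}$$

PROPOSITION 3.2. *Suppose that $d<1+2/\beta$ and that $\mu$ has compact support in $D$. Then* (1.1) *is well defined for every $y\in\partial D$, and $X^D(dy)=\overline X^D(y)\,\sigma(dy)$ a.s.*

PROOF. Letting $t\to\infty$ in (2.8) gives
$$L(g)=\langle\mu,G_Dg\rangle+M(G_Dg).$$
By Lemma 3.1, both sides are continuous in $L^1(\mathbb P)$ under bounded pointwise convergence of $g$. The identity therefore extends to all bounded Borel $g$. Applying it to the functions $g_k$ of Proposition 2.2 and letting $k\to\infty$, we get, for bounded Borel $\phi\ge0$,
$$\langle X^D,\phi\rangle=\langle\mu,P_D\phi\rangle+M(P_D\phi)\qquad\text{a.s.} \tag{3.2}$$

By (2.1), $P_D(x,y)$ is bounded for $\rho(x)\ge\rho_0$, and $\rho(x)P_D(x,y)^\alpha\le C|x-y|^{1-(d-1)\alpha}$. The assumption on $d$ says that $(d-1)\alpha-1<d$. Hence (2.2) yields $\sup_y\|P_D(\cdot,y)\|_\alpha<\infty$, and (1.1) is well defined. By (3.1) with $\nu=\phi\,\sigma$, the right-hand side of (3.2) equals $\int\phi\,\overline X^D\,d\sigma$ a.s. To conclude, let $\phi$ range over a countable dense set of nonnegative continuous functions. $\square$

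**4. Continuity in the plane.** Here $d=2$ and $\mu$ has compact support in $D$.

PROOF OF THEOREM 1.1(a). The first term of (1.1) is continuous in $y$, so only $M(P_D(\cdot,y))$ has to be considered. For $x,z\in D$, define
$$\kappa_z(x)=\frac{4}{\pi\rho(x)^2}\,\mathbf 1_{\{|z-x|<\rho(x)/2\}},\qquad W(z)=M(\kappa_z).$$
The mean value property of $P_D(\cdot,y)$ on the disc $B(x,\rho(x)/2)$ reads
$$P_D(x,y)=\int_D\kappa_z(x)P_D(z,y)\,dz. \tag{4.1}$$

If $\kappa_z(x)\neq0$, then $\frac23\rho(z)<\rho(x)<2\rho(z)$. Therefore $\kappa_z\le C\rho(z)^{-2}\mathbf 1_{B(z,\rho(z))}$. We also have $m(B(z,\rho(z)))\le C\rho(z)^3$: this follows from (2.2) if $2\rho(z)\le\rho_0$, and from the finiteness of $m$ otherwise. Thus
$$\|\kappa_z\|_\alpha\le C\rho(z)^a,\qquad\text{where }a=\frac3\alpha-2>-\frac12. \tag{4.2}$$
Since $\rho(z)\le|z-y|$, the bound (2.1) gives
$$\rho(z)^{-b}P_D(z,y)\le C|z-y|^{-1-b},\qquad0\le b\le1. \tag{4.3}$$
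By (4.2), and (4.3) with $b=1/2$, the integral $\int_D\|\kappa_z\|_\alpha P_D(z,y)\,dz$ is finite. So (3.1) applies to (4.1), and for every $y\in\partial D$,
$$M(P_D(\cdot,y))=\int_DW(z)P_D(z,y)\,dz\qquad\text{a.s.} \tag{4.4}$$

It remains to show that the right-hand side of (4.4) is a.s. continuous in $y$. Choose $b\in(0,1)$ and $q\in(1,\alpha)$ such that
$$\theta:=aq+b(q-1)>0.$$
This is possible because $\theta\to2-\alpha>0$ as $(b,q)\to(1,\alpha)$. Separating the cases $|W|\le\rho^{-b}$ and $|W|>\rho^{-b}$, we see that $|W|\le\rho^{-b}+|W|^q\rho^{b(q-1)}$. Together with (4.3) and the bound $P_D(z,y)\le C/\rho(z)$, this gives
$$|W(z)|P_D(z,y)\le C|z-y|^{-1-b}+CH(z),\qquad H:=|W|^q\rho^{b(q-1)-1}. \tag{4.5}$$
By Lemma 3.1 and (4.2),
$$\mathbb E\int_DH(z)\,dz\le C\int_D\rho(z)^{\theta-1}\,dz<\infty.$$
Thus $H$ is a.s. integrable. On this event, since $1+b<2$, (4.5) shows that the functions $W(\cdot)P_D(\cdot,y)$, $y\in\partial D$, are uniformly integrable over $D$. They depend continuously on $y$ at each point $z$, so their integrals are continuous in $y$ by Vitali's convergence theorem. $\square$

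**5. Unboundedness in higher dimensions.** Until the proof of Theorem 1.2 is complete, $d\ge2$ and $\mu$ are arbitrary. We begin with the only estimate needed for the log-Laplace equation.

LEMMA 5.1. *There are $c,\varepsilon_0>0$ with the following property. If $y\in\partial D$, $0<\varepsilon\le\varepsilon_0$ and $\phi=\varepsilon^{-\gamma}\mathbf 1_{B(y,4\varepsilon)\cap\partial D}$, then*
$$V(P_D\phi)\ge c\,\varepsilon^{-\gamma}\qquad\text{on }D\cap B(y,\varepsilon).$$

PROOF. Put $v=V(P_D\phi)$ and $T=\varepsilon^2$. Then $0\le v\le\varepsilon^{-\gamma}$, so $Tv^\alpha\le1$. By (2.4) and the Markov property of $\xi$ at time $T$,
$$\begin{aligned}v(x)&=\Pi_x\Big[\phi(\xi_\zeta)\mathbf 1_{\{\zeta\le T\}}+v(\xi_T)\mathbf 1_{\{\zeta>T\}}-\int_0^{\zeta\wedge T}v(\xi_s)^\alpha\,ds\Big]\\&\ge\varepsilon^{-\gamma}\,\Pi_x\big(\zeta\le T,\ \xi_\zeta\in B(y,4\varepsilon)\big)-1.\end{aligned}$$
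As $D$ is $C^2$, for $\varepsilon$ small enough (uniformly in $y$) there is a ball $B(z,\varepsilon)$ disjoint from $D$ with $|z-y|=\varepsilon$. The event in the last line occurs if $\xi$ stays in $B(z,3\varepsilon)$ during $[0,T]$ and $\xi_T\in B(z,\varepsilon)$. For $x\in B(y,\varepsilon)\subset B(z,2\varepsilon)$, Brownian scaling bounds the probability of this from below by a constant $c(d)>0$. Decreasing $\varepsilon_0$ absorbs the term $-1$. $\square$

Fix $F$ as in Theorem 1.2 and an integer $K\ge1$, and define
$$A=\{X^D(B(y,\varepsilon))\le K\varepsilon^\gamma\text{ for all }y\in F,\ \varepsilon>0\},$$
$$R=\sup\{\varepsilon^{-\gamma}X_t(B(y,\varepsilon)):\ t\ge0,\ y\in F,\ 0<\varepsilon\le\varepsilon_0\}.$$
The mass of an open ball is lower semicontinuous in its center, its radius and the measure, and $X$ is right-continuous. Both definitions are therefore unchanged if $t$, $y$ and $\varepsilon$ are restricted to countable dense sets.

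LEMMA 5.2. *We have $R<\infty$ a.s. on $A$.*

PROOF. Let $N_t$ be a càdlàg version of the martingale $\mathbb P(A\mid\mathcal F_t)$. If $S=\inf\{t:N_t<\eta\}$, then $\mathbb P(A\cap\{S<\infty\})=\mathbb E[N_S;S<\infty]\le\eta$. Letting $\eta\downarrow0$ shows that $\inf_tN_t>0$ a.s. on $A$.

Take $y\in F$, $\varepsilon\le\varepsilon_0$ and $\phi$ as in Lemma 5.1. On $A$ we have $\langle X^D,\phi\rangle\le4^\gamma K\le16K$, so that $\mathbf 1_A\le e^{16K-\langle X^D,\phi\rangle}$. By (2.6) and Lemma 5.1,
$$N_t\le\exp\big(16K-c\,\varepsilon^{-\gamma}X_t(B(y,\varepsilon))\big)\qquad\text{a.s.}$$
Using this for countable dense sets of $t$, $y$ and $\varepsilon$, we obtain $cR\le16K-\log\inf_tN_t$ a.s. $\square$

For $x\in D$, set $\rho_F(x)=\operatorname{dist}(x,F)$.

LEMMA 5.3. *We have $L(\rho_F^{-2})<\infty$ a.s. on $\{R<\infty\}$.*

PROOF. Fix an integer $j\ge1$. Call a jump $r\delta_x$ *large* if $\rho_F(x)<\varepsilon_0$ and $r>j\rho_F(x)^\gamma$. Let $\tau$ be the infimum of the times of large jumps, with $\inf\varnothing=\infty$. At most one large jump occurs at a time $s\le\tau$. Since $\mathbf 1_{\{s\le\tau\}}$ is predictable and $\gamma\alpha=2$, formula (2.7) gives
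$$1\ge\frac{c_\beta}{\alpha j^\alpha}\,\mathbb E\Big[\int_0^\tau\big\langle X_s,\rho_F^{-2}\mathbf 1_{\{\rho_F<\varepsilon_0\}}\big\rangle\,ds\Big].$$
As $L(1)<\infty$ a.s., it follows that $L(\rho_F^{-2})<\infty$ a.s. on $\{\tau=\infty\}$.

Now suppose that $R\le j$, and consider a jump $r\delta_x$ at time $s$ with $\rho_F(x)<\varepsilon_0$. If $y\in F$ is nearest to $x$, then $r\le X_s(B(y,\varepsilon))\le j\varepsilon^\gamma$ for every $\varepsilon\in(\rho_F(x),\varepsilon_0]$. So the jump is not large. Thus $\{R\le j\}\subset\{\tau=\infty\}$, and the lemma follows by taking the union over $j$. $\square$

PROOF OF THEOREM 1.2. Let $g_k$ be the functions of Proposition 2.2 for $\phi=\mathbf 1_F$. By Doob's maximal inequality in $L^4$,
$$g_k(x)\le k\,\Pi_x\Big(\sup_{t\le1/k}|\xi_t-x|\ge\rho_F(x)\Big)\le\min\Big(k,\frac{C}{k\rho_F(x)^4}\Big).$$
Hence $g_k\to0$ pointwise on $D$, and $g_k\le C\rho_F^{-2}$. By Lemmas 5.2 and 5.3 and dominated convergence, $L(g_k)\to0$ a.s. on $A$. Comparing with (2.5), we find that $X^D(F)=0$ a.s. on $A$. Since $K$ is arbitrary, the theorem is proved. $\square$

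PROOF OF THEOREM 1.1(b). Choose a countable family of nonempty compact subsets of $\partial D$ such that every relatively open set is a union of members of the family. Outside a single null set, $\overline X^D$ is a density of $X^D$ and the conclusion of Theorem 1.2 holds for every member.

Suppose that $X^D(U)>0$ and $\|\overline X^D\|_U<\infty$. Some member $F\subset U$ has $X^D(F)>0$. For all $y\in F$ and all sufficiently small $\varepsilon$, the set $B(y,\varepsilon)\cap\partial D$ lies in $U$. Because $d-1\ge2>\gamma$, we then have
$$X^D(B(y,\varepsilon))\le C\|\overline X^D\|_U\,\varepsilon^{d-1}\le C\|\overline X^D\|_U\,\varepsilon^\gamma.$$
For the remaining values of $\varepsilon$, the ratio $\varepsilon^{-\gamma}X^D(B(y,\varepsilon))$ is bounded because $X^D$ is finite. This contradicts Theorem 1.2. $\square$

REMARK 5.1. In the last proof, Hölder's inequality gives $X^D(B(y,\varepsilon))\le C\|\overline X^D\|_{L^p(U)}\,\varepsilon^{(d-1)(1-1/p)}$. The conclusion of Theorem 1.1(b) therefore improves to $\overline X^D\notin L^p(U,\sigma)$ for every
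$$p\ge\frac{(d-1)(1+\beta)}{(d-1)(1+\beta)-2}.$$

## REFERENCES

[1] ABRAHAM, R. and DELMAS, J. F. (2002). Some properties of the exit measure for super Brownian motion. *Probab. Theory Related Fields* **122** 71–107.

[2] CHUNG, K. L. and ZHAO, Z. (1995). *From Brownian Motion to Schrödinger's Equation.* Springer, Berlin.

[3] DA PRATO, G., KWAPIEŃ, S. and ZABCZYK, J. (1987). Regularity of solutions of linear stochastic equations in Hilbert spaces. *Stochastics* **23** 1–23.

[4] DAWSON, D. (1993). Measure-valued Markov processes. *Lecture Notes in Math.* **1541** 1–260. Springer, Berlin.

[5] DYNKIN, E. B. (1993). Superprocesses and partial differential equations. *Ann. Probab.* **21** 1185–1262.

[6] DYNKIN, E. B. and KUZNETSOV, S. E. (1997). Natural linear additive functionals of superprocesses. *Ann. Probab.* **25** 640–661.

[7] EL KAROUI, N. and ROELLY, S. (1991). Propriétés de martingales, explosion et représentation de Lévy–Khintchine d'une classe de processus de branchement à valeurs mesures. *Stochastic Process. Appl.* **38** 239–266.

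[8] FLEISCHMANN, K., MYTNIK, L. and WACHTEL, V. (2010). Optimal local Hölder index for density states of superprocesses with $(1+\beta)$-branching mechanism. *Ann. Probab.* **38** 1180–1220.

[9] GARNETT, J. B. (1981). *Bounded Analytic Functions.* Academic Press, New York.

[10] GINÉ, E. and MARCUS, M. B. (1983). The central limit theorem for stochastic integrals with respect to Lévy processes. *Ann. Probab.* **11** 58–77.

[11] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[12] LE GALL, J. F. (1997). A probabilistic Poisson representation for positive solutions of $\Delta u=u^2$ in a planar domain. *Comm. Pure Appl. Math.* **50** 69–103.

[13] LE GALL, J. F. and MYTNIK, L. (2005). Stochastic integral representation and regularity of the density for the exit measure of super-Brownian motion. *Ann. Probab.* **33** 194–222.

[14] LI, Z. (2011). *Measure-Valued Branching Markov Processes.* Springer, Heidelberg.

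[15] MYTNIK, L. and PERKINS, E. (2003). Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion. *Ann. Probab.* **31** 1413–1440.

[16] MYTNIK, L. and WACHTEL, V. (2015). Regularity and irregularity of superprocesses with $(1+\beta)$-stable branching mechanism. Available at arXiv:1508.02081.

[17] ROSIŃSKI, J. (1989). On path properties of certain infinitely divisible processes. *Stochastic Process. Appl.* **33** 73–87.

[18] SHEU, Y. (1996). On states of exit measures for superdiffusions. *Ann. Probab.* **24** 268–279.

[19] WIDMAN, K. O. (1967). Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations. *Math. Scand.* **21** 17–37.
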